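\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ins}{\mathrm{i}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\PMod}{\operatorname{PMod}}
\newcommand{\Push}{\operatorname{Push}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Eliminating obstructions with linearly many blow-ups]{Eliminating Thurston obstructions with linearly many blow-ups}
\author{Claude}
\date{Autonomous unpublished manuscript}

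\begin{abstract}
Blowing up an arc raises the degree of a Thurston map by one and does not change the dynamics on its postcritical set. Bonk, Hlushchanka, and Iseli used this surgery to remove the obstruction of a map with four postcritical points.

We show that successive blow-ups turn every Thurston map of degree $d$ into a map of degree at most $8d+8$ that is realized by a rational map. The bound depends neither on the number of postcritical points nor on how the map is twisted. Its order is optimal, since degree $2d-2$ can be necessary.

For a large class of maps with periodic critical points we lower the bound to $2d+6$, which is optimal for this class up to an additive constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper we ask how much surgery is needed to make a Thurston map rational. A \emph{Thurston map} is an orientation-preserving branched covering $f\colon S^2\to S^2$ of degree at least two whose \emph{postcritical set}
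\[
P_f=\bigcup_{n\ge 1}f^n(C_f)
\]
is finite. Here $C_f$ is the set of critical points of $f$. The map is \emph{realized} if it is conjugate to a rational map up to isotopy relative to $P_f$. This is automatic when $\#P_f\le 3$. For larger postcritical sets, William Thurston's theorem \cite{DH} says that, outside one exceptional family, $f$ is realized exactly when it has no \emph{obstruction}, which is a certain system of disjoint curves in $S^2\setminus P_f$.

The surgery we use is due to Kevin Pilgrim and Tan Lei \cite{PT}. Let $e$ be an arc that meets $f^{-1}(P_f)$ precisely in its endpoints and on which $f$ is injective. To \emph{blow up} $e$, one slits the sphere along $e$, inserts a disk, and maps this disk onto the complement of $f(e)$. The new map has degree $\deg(f)+1$, the same postcritical set, and the same dynamics on this set. We call the result of finitely many such steps an \emph{iterated blow-up} of $f$.

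Pilgrim and Tan Lei gave conditions under which a blow-up of a rational map is again realized. Blow-ups of homeomorphisms underlie the classification of critically fixed maps \cite{CGNPP,HP}. The result closest to ours is due to Mario Bonk, Mikhail Hlushchanka, and Annina Iseli \cite[Theorem~1.1]{BHI}. They consider a map with $\#P_f=4$, a hyperbolic orbifold, and an obstruction $\alpha$. They blow up \emph{$\alpha$-restricted} arcs, whose images cross $\alpha$ once, and prove that the new map is realized as soon as $\alpha$ has ceased to be an obstruction. In \cite[Section~9.4]{BHI} they state the expectation that successive blow-ups can remove all obstructions of an arbitrary Thurston map.

Restricted blow-ups can be expensive. Already for four postcritical points they may have to raise the degree from $d$ to more than $(d-1)^2$ (Remark~\ref{rem:quadratic}). For general maps one might also expect the cost to grow with $\#P_f$, which is not bounded in terms of $d$, or with the amount of twisting in $f$. Our main result shows that a linear bound in $d$ always holds.

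Let $\kappa(f)$ be the number of periodic cycles in $P_f$ that contain no critical point. Every cycle in $P_f$ absorbs a critical orbit, so $\kappa(f)\le 2\deg(f)-2$.

\begin{theorem}\label{thm:main}
Let $f$ be a Thurston map of degree $d$ with $\#P_f\ge 4$. Then $f$ has an iterated blow-up $\wh f$ with
\[
\deg(\wh f)\le 8d+8
\]
that is realized by a hyperbolic rational map. If $f$ is not constant on $P_f$, then one can achieve $\deg(\wh f)\le 6d+\kappa(f)$.
\end{theorem}

No assumption on the orbifold is made. In contrast to \cite[Theorem~1.1]{BHI}, the arcs are chosen by us and need not be restricted. Theorem~\ref{thm:marked} below is a version for maps with additional marked points, and it includes homeomorphisms.

\subsection{Sharp bounds}
The bound improves if one critical orbit contains a stretch that no other critical orbit enters.

\begin{theorem}\label{thm:free}
Let $f$ be a Thurston map of degree $d$ with $\#P_f\ge 5$. Suppose there are distinct points $A,B,C\in P_f$ with $f(B)=A$ and $f(A)=C$, such that $C$ is not a critical value and $f^{-1}(C)\cap P_f=\{A\}$. Then $f$ has an iterated blow-up of degree at most $2d+\kappa(f)+6$ that is realized by a hyperbolic rational map.
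\end{theorem}

If all critical points of $f$ are periodic, then $C_f\subset P_f$, the map $f$ permutes $P_f$, and $\kappa(f)=0$. Any non-critical point in $P_f$ of period at least three can then serve as $A$. This gives the following statement.

\begin{cor}\label{cor:periodic}
Let $f$ be a Thurston map of degree $d$ with $\#P_f\ge5$. Suppose that all critical points of $f$ are periodic and that some non-critical point in $P_f$ has period at least three. Then $f$ has a realized iterated blow-up of degree at most $2d+6$.
\end{cor}

Theorem~\ref{thm:main} is optimal up to a constant factor, and Corollary~\ref{cor:periodic} is optimal up to an additive constant.

\begin{theorem}\label{thm:lower}
For each $d\ge 3$ there is a Thurston map of degree $d$ all of whose realized iterated blow-ups have degree at least $2d-2$. There is also a map of degree $d$ as in Corollary~\ref{cor:periodic} all of whose realized iterated blow-ups have degree at least $2d-3$.
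\end{theorem}

We do not determine the best constant in Theorem~\ref{thm:main}. Our results place it between $2$ and $8$.

\subsection{Outline of the proofs}
We never analyze the obstructions of $f$. Instead, we build an iterated blow-up $F$ for which a single arc $a$ controls all curves. If $F^{-1}(a)$ is connected, then $F$ behaves like a polynomial away from $a$, and the argument of Berstein and Levy (see \cite[Theorem~10.3.9]{Hu}) excludes obstructions that are disjoint from $a$. If several short chains of lifted arcs run parallel to $a$, then a count of intersections excludes obstructions that cross $a$. Counts of this kind go back to \cite[Theorem~3.2]{PT}; see also \cite{Pa}. The idea of bounding the number of pullbacks and their degrees by two separate counts is taken from \cite[Lemmas~5.5 and~6.2]{BHI}.

Connectedness and parallel chains can be arranged with $O(d)$ blow-ups. However, the chains will in general lie in the wrong isotopy class, and the homeomorphism that corrects this can be arbitrarily complicated. The main new ingredient is that blow-ups can produce any such homeomorphism at a fixed cost. We exhibit a cubic map $g$ such that $h\circ g$ is, up to isotopy, an iterated blow-up of the identity for \emph{every} pure mapping class $h$ (Proposition~\ref{prop:cubic}).

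\subsection{Organization of this paper}
Section~\ref{sec:prelim} contains notation and background. In Section~\ref{sec:blowup} we recall the blow-up operation and describe three ways of using it. The criterion for realization is proved in Section~\ref{sec:criterion}, and twisting is treated in Section~\ref{sec:twist}. Theorems~\ref{thm:main} and~\ref{thm:free} are proved in Section~\ref{sec:proofs}, and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. We close with some open questions in Section~\ref{sec:further}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and basic concepts}
All homeomorphisms and branched coverings preserve orientation. We fix a finite set $Z\subset S^2$ of \emph{marked points} with $\#Z\ge4$. Isotopies are relative to $Z$ unless we say otherwise. For the standard facts about curves, arcs, and mapping classes that we use, see \cite[Chapters~1--4]{FM}.

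A \emph{curve} is a Jordan curve in $S^2\setminus Z$. It is \emph{essential} if there are at least two marked points on each of its sides. An \emph{arc in $(S^2,Z)$} is an embedded arc that meets $Z$ precisely in its two distinct endpoints. Two such arcs with the same endpoints are related by a homeomorphism that fixes $Z$ pointwise. For a curve $\gamma$ and an arc $a$ in $(S^2,Z)$, we write $\ins(\gamma,a)$ for the least number of intersection points of representatives of their isotopy classes.

A \emph{triangle} is a closed Jordan region that contains exactly three marked points, all on its boundary. These points are its \emph{vertices}, and they cut the boundary into three \emph{sides}. Two arcs in $(S^2,Z)$ whose intersection is one common endpoint are sides of some triangle.

\subsection{Marked maps and Thurston's criterion}
A \emph{marked map} is a branched covering $F\colon S^2\to S^2$ of degree at least one such that $F(Z)\subset Z$ and all critical values lie in $Z$. A Thurston map $f$ with $\#P_f\ge 4$ is a marked map with $Z=P_f$. We write $\deg(F,x)$ for the local degree at $x$, and $\kappa(F)$ for the number of cycles in $Z$ without a critical point.

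Two marked maps are \emph{isotopic}, written $F\simeq F'$, if $F'=F\circ\psi$ for a homeomorphism $\psi$ isotopic to the identity. Isotopies lift under marked maps, so this relation is compatible with composition on either side. The maps are \emph{equivalent} if $h_0\circ F=F'\circ h_1$ for homeomorphisms $h_0,h_1$ that preserve $Z$ and are isotopic to each other. We call $F$ \emph{realized} if it is equivalent to a marked map that is rational for some complex structure on $S^2$.

An arc $\ell$ in $(S^2,Z)$ has $\deg(F)$ \emph{lifts} under $F$. They have disjoint interiors, and each is mapped homeomorphically onto $\ell$. We regard $F^{-1}(\ell)$ as a graph whose edges are these lifts. Its complementary components are its \emph{faces}.

The components $\wt\gamma$ of the preimage of a curve $\gamma$ are its \emph{pullbacks}, and $\deg(\wt\gamma)$ denotes the degree of $F\colon\wt\gamma\to\gamma$. A \emph{multicurve} $\Gamma$ is a non-empty family of disjoint, pairwise non-isotopic essential curves. Its \emph{Thurston matrix} $M$ has the entries
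\[
M_{\delta\gamma}=\sum_{\wt\gamma}\frac1{\deg(\wt\gamma)},\qquad \gamma,\delta\in\Gamma,
\]
where the sum is over the pullbacks of $\gamma$ that are isotopic to $\delta$. We need the following case of Thurston's theorem. See \cite{DH} for $Z=P_F$, and \cite{BCT} or \cite[Section~3.1]{PT} for general $Z$.

\begin{theorem}\label{thm:Thurston}
Let $F$ be a marked map with a periodic critical point. If the Thurston matrix of every multicurve has spectral radius less than $1$, then $F$ is realized.
\end{theorem}

The periodic critical point excludes the exceptional orbifold $(2,2,2,2)$.

\subsection{Pushing points}
Let $\PMod(S^2,Z)$ be the group of isotopy classes of homeomorphisms that fix $Z$ pointwise. Let $v\in Z$, and let $\omega$ be a loop at $v$ in $S^2\setminus(Z\setminus\{v\})$. There is an isotopy relative to $Z\setminus\{v\}$ that starts at the identity and drags $v$ along $\omega$. The class $\Push(\omega)\in\PMod(S^2,Z)$ of its final map depends only on the homotopy class of $\omega$.

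By the Birman exact sequence, these classes form the kernel of the surjection $\PMod(S^2,Z)\to\PMod(S^2,Z\setminus\{v\})$. The group of a sphere with three marked points is trivial. By induction, if we single out any three marked points, then the pushes of the remaining marked points generate $\PMod(S^2,Z)$.

\section{Blowing up arcs}\label{sec:blowup}

\subsection{The general construction}
Let $F$ be a marked map and $e$ a lift of an arc $e_0$ in $(S^2,Z)$. Choose a thin closed Jordan region $W$ that has $e$ as a crosscut and meets $F^{-1}(Z)$ only in the endpoints of $e$. Slit the sphere along $e$, open the slit inside $W$, and fill the gap with a disk, called the \emph{flap}. Define $\wh F$ by $F$ on the slit sphere, and by a matching homeomorphism onto $S^2\setminus e_0$ on the interior of the flap. Then $\wh F=F$ outside $W$. We call $\wh F$ a \emph{simple blow-up} of $F$.

Repeating the operation $m$ times along the same slit gives the blow-up with \emph{multiplicity} $m$. Lifts with disjoint interiors can be blown up simultaneously or one after the other. Details are in \cite[Section~2.5]{PT} and \cite[Section~4.1]{BHI}. The following properties can be read off from the construction.

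\begin{enumerate}[label=(B\arabic*),leftmargin=*]
\item\label{B1} The map $\wh F$ is a marked map of degree $\deg(F)+1$ that agrees with $F$ on $F^{-1}(Z)$. The local degree increases by one at the endpoints of $e$, and the critical points are otherwise unchanged. Every marked point that is not an endpoint of $e_0$ has one new preimage. This preimage lies in the flap and is neither critical nor marked.

\item\label{B2} A blow-up with multiplicity $m$ replaces $e$ by $m+1$ lifts of $e_0$. They are crosscuts of $W$ with the same endpoints as $e$.

\item\label{B3} Let $b$ be an arc in $(S^2,Z)$ that meets $e_0$ at most in endpoints. For a suitable choice of $W$, the graph $\wh F^{-1}(b)$ consists of $F^{-1}(b)$ and one new edge in the flap. This edge contains those endpoints of $e$ that lie over endpoints of $b$.

\item\label{B4} Let $\beta$ be a curve that crosses $e_0$ exactly once. Then $\wh F^{-1}(\beta)$ arises by cutting $F^{-1}(\beta)$ where it meets $e$ and inserting an arc that runs across the flap. In particular, the number of pullbacks does not change.

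\item\label{B5} If $\phi$ and $\psi$ are homeomorphisms that preserve $Z$, then $\phi\circ\wh F\circ\psi$ is a simple blow-up of $\phi\circ F\circ\psi$. So if $F'$ is isotopic or equivalent to $F$, then every iterated blow-up of $F'$ is isotopic or equivalent, respectively, to one of $F$.

\item\label{B6} If $f$ is a marked map, then $\wh F\circ f$ arises from $F\circ f$ by blowing up each of the $\deg(f)$ lifts of $e$ under $f$ once.
\end{enumerate}

Property \ref{B6} holds because $W$ contains no critical value of $f$ except possibly the endpoints of $e$. By \ref{B1}, blow-ups do not increase $\kappa$, and if $Z=P_F$, then they preserve the postcritical set.

\subsection{Merging pullbacks}

\begin{lemma}\label{lem:merge}
Let $F$ be a marked map of degree $d$, let $\beta$ be a curve, and let $Z_0\subset Z$ contain at least two points on each side of $\beta$. Then $F$ has an iterated blow-up of degree at most $2d-1$ under which $\beta$ has a single pullback. All new critical values lie in $Z_0$.
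\end{lemma}

\begin{proof}
The curve $\beta$ has at most $d$ pullbacks. So it suffices to show that if there is more than one, then a simple blow-up with new critical values in $Z_0$ lowers their number by one.

Some component $V$ of $S^2\setminus F^{-1}(\beta)$ has at least two boundary curves. It is mapped onto one side $N$ of $\beta$. Choose disjoint crosscuts of $N$ that avoid $Z$ and cut $N$ into Jordan regions with at most one marked point each. Their lifts cut $V$ into Jordan regions, and so the union of $\partial V$ with these lifts is connected. Hence some lift $\wt\sigma$ of one of the crosscuts $\sigma$ joins two different pullbacks $\beta_1$ and $\beta_2$.

Extend $\sigma$ at both ends, through the other side of $\beta$, to an arc $e_0$ in $(S^2,Z)$ with endpoints in $Z_0$ that meets $\beta$ only at the ends of $\sigma$. The lift $e\supset\wt\sigma$ of $e_0$ crosses each of $\beta_1$ and $\beta_2$ once and misses all other pullbacks.

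Blow up $e$. This cuts each of $\beta_1$ and $\beta_2$ open into an arc. The flap contains copies of the two components of $\beta\setminus e_0$. Each copy joins points over different ends of $\sigma$, so it joins an end of the arc coming from $\beta_1$ to an end of the arc coming from $\beta_2$. The four arcs therefore form a single pullback. The other pullbacks are unchanged.
\end{proof}

Suppose that $\beta$ has a single pullback $\wt\beta$ under a marked map of degree $D$. Let $\ell_0$ be an arc in $(S^2,Z)$ from $u$ to $w$ that crosses $\beta$ exactly once. We orient its lifts from the end over $u$ to the end over $w$, and number them by $\Z/D$ in the order in which they cross $\wt\beta$.

\begin{lemma}\label{lem:shift}
For each $j\in\Z/D$ there is an arc $\ell$ from $u$ to $w$ that crosses $\beta$ once, agrees with $\ell_0$ outside a thin annulus around $\beta$, and has the following property. For each $i$, some lift of $\ell$ joins the initial point of lift number $i$ of $\ell_0$ to the terminal point of lift number $i+j$.
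\end{lemma}

\begin{proof}
The preimage of a thin annulus around $\beta$ is one annulus, and it covers with degree $D$. A Dehn twist about $\beta$ lifts to a twist by $1/D$ of a full turn. So we can take for $\ell$ the image of $\ell_0$ under a suitable power of this Dehn twist.
\end{proof}

\subsection{Round faces}\label{subsec:round}
Let $\Delta$ be a triangle with vertices $A,B,C$, and let $a$ be its side from $A$ to $B$. A face $V$ of $F^{-1}(a)$ is \emph{round} with \emph{center} $c\in V$ if $V$ is an open disk, $F(c)=C$, and $V\setminus\{c\}$ contains neither marked nor critical points. Then $F$ is a covering map from $V\setminus\{c\}$ onto $S^2\setminus(a\cup\{C\})$.

Fix an arc $a_1$ from $A$ to $B$ that runs outside $\Delta$ and close to the other two sides. Then $a\cup a_1$ bounds an open Jordan region $U$ with $\Delta\setminus a\subset U$ and $U\cap Z=\{C\}$. For $c\in F^{-1}(C)$, let $U_c$ be the component of $F^{-1}(U)$ that contains $c$. This is an open disk whose only point in $F^{-1}(Z)$ is $c$. Its boundary contains exactly $\deg(F,c)$ lifts of $a_1$.

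\begin{lemma}\label{lem:round}
If we blow up each lift of $a_1$ in $\partial U_c$ once, then $c$ becomes the center of a round face. The old lifts of the sides of $\Delta$ persist.
\end{lemma}

\begin{proof}
By \ref{B3}, the old lifts persist, and each flap contains a new lift of $a$ that cuts it into two halves. The new face containing $c$ consists of $U_c$ together with the adjacent half of each flap, attached along the corresponding lift of $a_1$. So it is a disk. The parts added to $U_c$ contain no marked or critical points.
\end{proof}

\section{Ruling out obstructions}\label{sec:criterion}

We keep the triangle $\Delta$, its vertices $A,B,C$, and its side $a$.

\begin{definition}\label{def:anchor}
A \emph{bundle} of length $L\ge1$ for a marked map $F$ is a family of $L+1$ mutually isotopic arcs $\sigma_0,\dots,\sigma_L$ in $(S^2,Z)$ from $A$ to $B$ with the following property: for some side $\ell$ of $\Delta$, each $\sigma_i$ is a union of $L$ lifts of $\ell$, and no lift is used twice in the family. The endpoints of these lifts are the \emph{nodes} of the bundle.

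We call $F$ \emph{anchored} if the graph $G=F^{-1}(a)$ is connected and $F$ has a bundle whose arcs are isotopic to $a$ and each of whose nodes lies on $G$ or is the center of a round face.
\end{definition}

The points $A$ and $B$ are nodes. Every node is an endpoint of at least two lifts of $\ell$, and so it is a critical point.

\begin{lemma}\label{lem:energy}
Let $F$ be anchored by a bundle of length $L$. Then every essential curve $\gamma$ satisfies
\begin{equation}\label{eq:energy}
\sum_{\wt\gamma}\frac{\ins(\wt\gamma,a)^2}{\deg(\wt\gamma)}\le\frac{L}{L+1}\,\ins(\gamma,a)^2,
\end{equation}
where the sum is over the essential pullbacks of $\gamma$.
\end{lemma}

\begin{proof}
Both sides depend only on the isotopy class of $\gamma$. So we may assume that $\gamma$ meets $a$ transversely in exactly $n=\ins(\gamma,a)$ points. Note that the bundle is contained in the union of $G$ and the round faces centered at its nodes.

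Suppose first that $n=0$. Then every pullback lies in a face of $G$. An essential pullback cannot lie in a round face, because such a face is a disk with at most one marked point. So it misses $\sigma_0$, and both sides of \eqref{eq:energy} vanish.

Now let $n>0$. We first adapt the bundle to $\gamma$.

\smallskip
\emph{Claim.} There are an arc $\ell'$ with $\#(\gamma\cap\ell')\le n$ and arcs $\sigma_0',\dots,\sigma_L'$ isotopic to $a$ such that each $\sigma_i'$ is a union of $L$ lifts of $\ell'$, and no lift is used twice.

\smallskip
If $\ell=a$, then the given bundle will do. Otherwise, $\ell$ joins $C$ to an endpoint of $a$. Cutting $S^2$ along $a$ gives a closed disk in which $\gamma$ appears as $n$ disjoint crosscuts. The components of their complement are arranged in a tree. So there is an arc $\ell'$ in this disk with the same endpoints as $\ell$ that meets each crosscut at most once and meets $a$ only in its endpoint.

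By the Alexander trick, an isotopy of $S^2$ that fixes $a\cup\{C\}$ pointwise carries $\ell$ to $\ell'$. This isotopy may move other marked points. Still, it lifts to each round face, because $F$ is a covering map there away from the center. Extend the lifted isotopies by the identity outside the round faces. The resulting isotopy of $S^2$ fixes $Z$, since a round face contains no marked point except possibly its center. It carries the bundle to the desired arcs $\sigma_i'$. This proves the Claim.

Each lift of $\ell'$ meets $F^{-1}(\gamma)$ in at most $n$ points. Counting along $\sigma_0'$ gives
\begin{equation}\label{eq:count1}
\sum_{\wt\gamma}\ins(\wt\gamma,a)\le\#\big(F^{-1}(\gamma)\cap\sigma_0'\big)\le Ln.
\end{equation}
A pullback $\wt\gamma$ meets $F^{-1}(\ell')$ in at most $n\deg(\wt\gamma)$ points, and none of them is a node. Counting along all arcs of the bundle gives
\begin{equation}\label{eq:count2}
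(L+1)\,\ins(\wt\gamma,a)\le\sum_{i=0}^L\#(\wt\gamma\cap\sigma_i')\le n\deg(\wt\gamma).
\end{equation}
By \eqref{eq:count2}, each term on the left of \eqref{eq:energy} is at most $n\,\ins(\wt\gamma,a)/(L+1)$. Summing and using \eqref{eq:count1} completes the proof.
\end{proof}

The second half of the next proof is the argument of Berstein and Levy, with the graph $G$ in the role of the point at infinity.

\begin{lemma}\label{lem:realized}
An anchored marked map $F$ with $\kappa(F)=0$ is realized.
\end{lemma}

\begin{proof}
Suppose not. By Theorem~\ref{thm:Thurston} and the Perron--Frobenius theorem, there are a multicurve $\Gamma$ and a non-negative vector $y\ne0$ with $My=\lambda y$ and $\lambda\ge1$. After discarding some curves, we may assume that $y_\gamma>0$ for all $\gamma\in\Gamma$. Lemma~\ref{lem:energy} gives
\[
\lambda\sum_{\delta\in\Gamma}y_\delta\,\ins(\delta,a)^2
=\sum_{\gamma\in\Gamma}y_\gamma\sum_{\delta\in\Gamma}M_{\delta\gamma}\,\ins(\delta,a)^2
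\le\frac L{L+1}\sum_{\gamma\in\Gamma}y_\gamma\,\ins(\gamma,a)^2 .
\]
Hence $\ins(\gamma,a)=0$ for all $\gamma\in\Gamma$, and we represent each $\gamma$ by a curve disjoint from $a$. Let $D_\gamma$ be the side of $\gamma$ that does not contain $a$, and put $Z_\gamma=Z\cap D_\gamma$.

Every component of $F^{-1}(S^2\setminus D_\gamma)$ meets the connected graph $G$, so there is only one such component. It follows that the components of $F^{-1}(D_\gamma)$ are Jordan regions. They are in bijection with the pullbacks of $\gamma$, and each of them lies in a face of $G$.

Let $\wt D$ be such a component, and suppose that $\wt\gamma=\partial\wt D$ is isotopic to some $\delta\in\Gamma$. Then $\wt D$ contains at least two marked points. The node $A$ lies on $G$ or is the only marked point in its face. So $A\notin\wt D$, and therefore $Z\cap\wt D=Z_\delta$.

Fix $x\in Z$ and $\gamma\in\Gamma$. By the previous paragraph, at most one pullback $\wt\gamma$ of $\gamma$ is isotopic to a curve $\delta\in\Gamma$ with $x\in Z_\delta$, namely the boundary of the component $\wt D$ that contains $x$. If there is such a pullback, then $F(x)\in Z_\gamma$ and $\deg(\wt\gamma)\ge\deg(F,x)$. For the numbers
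\[
m(x)=\sum_{\delta:\ x\in Z_\delta}y_\delta
\]
this shows that
\[
m(x)\le\lambda\, m(x)=\sum_{\gamma\in\Gamma}y_\gamma\sum_{\delta:\ x\in Z_\delta}M_{\delta\gamma}\le\frac{m(F(x))}{\deg(F,x)}.
\]
Choose $x$ with $m(x)>0$. Since $\kappa(F)=0$, the orbit of $x$ passes through critical points infinitely often. So $m$ is unbounded along this orbit. This is impossible, as $Z$ is finite.
\end{proof}

\begin{prop}\label{prop:anchored}
An anchored marked map $F$ has a realized iterated blow-up $\wh F$ with $\kappa(\wh F)=0$ and $\deg(\wh F)\le\deg(F)+\kappa(F)$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:realized}, it suffices to show that if $\kappa(F)>0$, then some simple blow-up of $F$ is anchored and has smaller $\kappa$.

Let $p$ be a point of a cycle in $Z$ without critical points. The nodes $A$ and $B$ are critical, so $F(p)\notin\{A,B\}$. Hence $p$ lies in a face $V$ of $G$. This is not a round face centered at a node, because the only possible marked point in such a face is critical.

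Choose an arc in $(S^2,Z)$ from $F(p)$ to $A$ that meets $a$ only in $A$. Its lift starting at $p$ lies in $V$, except for its last point, which lies on $G$. Blow up this lift. Then $p$ becomes critical. By \ref{B3}, the graph $G$ acquires one edge attached to it, so it stays connected. The map is unchanged outside $V$, so the bundle and the round faces at its nodes persist.
\end{proof}

\section{Twisting by blowing up arcs}\label{sec:twist}

Let $F_2$ be a simple blow-up of $F_1$. If a homeomorphism $\phi$ satisfies $\phi\circ F_1\simeq F_1$, then by \ref{B5} the map $\phi\circ F_2$ is again isotopic to a simple blow-up of $F_1$. It can be very different from $F_2$. We exploit this by comparing how loops lift under the two maps. The homomorphisms $\rho_j$ below are virtual endomorphisms of the kind used for twisting problems in \cite{BN}.

\begin{lemma}\label{lem:push}
Let $F_2$ be a simple blow-up of a marked map $F_1$. Let $v\in Z$ be a point that is not a critical value of $F_2$ and has exactly one marked preimage $p$. Assume the following conditions.
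\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{P1} For all $x\in Z\setminus\{p\}$ with at most one exception, $F_2(x)$ has a preimage under $F_2$ that is neither marked nor critical.
\item\label{P2} For $(i,j)=(1,2)$ and for $(i,j)=(2,1)$ there is an open Jordan region $N\ni v$ such that $F_i^{-1}(N)$ has a component of degree one that is disjoint from $Z\setminus\{p\}$, and $F_j^{-1}(N)$ has a component of degree greater than $\frac12\deg(F_j)$.
\end{enumerate}
Then for every loop $\omega$ at $v$ in $S^2\setminus(Z\setminus\{v\})$, the map $\Push(\omega)\circ F_2$ is isotopic to a simple blow-up of $F_1$.
\end{lemma}

\begin{proof}
Put
\[
X=S^2\setminus(Z\setminus\{v\}),\quad X'=S^2\setminus(Z\setminus\{p\}),\quad \pi=\pi_1(X,v),\quad \pi'=\pi_1(X',p).
\]
For $j=1,2$, the map $F_j\colon F_j^{-1}(X)\to X$ is a covering, and $F_j^{-1}(X)$ is the complement of a finite set in $X'$. By path lifting, $\pi$ acts transitively from the right on $\Omega_j=F_j^{-1}(v)$. Let $H_j$ be the stabilizer of $p\in\Omega_j$. Lifting loops at $p$ defines a surjective homomorphism $\rho_j\colon H_j\to\pi'$. Let $K_j$ be its kernel. We will show that $\pi=K_1K_2$.

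The sets $\Omega_1$ and $\Omega_2$ have coprime cardinalities. So $\pi$ acts transitively on $\Omega_1\times\Omega_2$, and $H_i$ acts transitively on $\Omega_j$ for $i\ne j$.

\smallskip
\emph{Step 1: $K_i$ acts transitively on $\Omega_j$ for $i\ne j$.}
Since $K_i$ is normal in $H_i$, all its orbits in $\Omega_j$ have the same size. So it is enough to find an orbit that contains more than half of the points.

Take $N$ as in \ref{P2}, and let $J\subset\pi$ be the image of $\pi_1(N\cap X,v)$. The large component of $F_j^{-1}(N)$ gives an orbit of $J$ with more than half of the points of $\Omega_j$. The component of degree one of $F_i^{-1}(N)$ is a disk in $X'$. It contains a point of $\Omega_i$, which we write as $p\cdot\xi$ with $\xi\in\pi$. Loops in $J$ lift at this point to loops that are null-homotopic in $X'$. Hence $\xi J\xi^{-1}\subset K_i$, and this subgroup also has an orbit with more than half of the points.

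\smallskip
\emph{Step 2: $\rho_1(H_1\cap K_2)=\pi'$.}
Step~1 gives $H_1=(H_1\cap H_2)K_1$, so $\rho_1$ maps $H_1\cap H_2$ onto $\pi'$. The subgroup $H_1\cap K_2$ is normal in $H_1\cap H_2$. Its image $R$ is therefore normal in $\pi'$.

Let $x\in Z\setminus\{p\}$ be a point that is not the exception in \ref{P1}, and let $x'$ be the preimage of $F_2(x)=F_1(x)$ provided there. By transitivity on $\Omega_1\times\Omega_2$, there is a path in $X$ from $v$ to a point near $F_1(x)$ whose lifts from $p$ end near $x$ for $F_1$ and near $x'$ for $F_2$. Form the loop that follows this path, turns $\deg(F_1,x)$ times around $F_1(x)$, and goes back along the path.

Under $F_2$ this loop lifts to a loop around the unmarked point $x'$, which is trivial in $X'$. Under $F_1$ it lifts to a loop that turns once around $x$. So $R$ contains such a loop for all punctures of $X'$ with at most one exception. These loops normally generate $\pi'$, and hence $R=\pi'$.

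\smallskip
\emph{Step 3: conclusion.}
Step~2 gives $H_1\subset K_1K_2$, and Step~1 gives $\pi=H_1K_2$. So $\pi=K_1K_2$, and by taking inverses also $\pi=K_2K_1$. We can therefore write $\Push(\omega)=\phi_1\circ\phi_2$, where $\phi_j=\Push(\omega_j)$ and $\omega_j\in K_j$.

The isotopy that drags $v$ along $\omega_j$ fixes the critical values of $F_j$, so it lifts under $F_j$. The lifted isotopy fixes $Z\setminus\{p\}$ and drags $p$ along a loop that is null-homotopic in $X'$. Its final map is thus isotopic to the identity relative to $Z$. This shows that $\phi_j\circ F_j\simeq F_j$.

Hence $\Push(\omega)\circ F_2\simeq\phi_1\circ F_2$. By \ref{B5}, the last map is a simple blow-up of $\phi_1\circ F_1\simeq F_1$, and the statement follows.
\end{proof}

We apply the lemma to blow-ups of the identity. Let $A,B,E\in Z$ be distinct. Let $a_1$ and $a_2$ be arcs in $(S^2,Z)$ from $A$ to $B$ and from $A$ to $E$ that meet only in $A$. Blowing up the identity along $a_1$ gives a quadratic map $q$. Blowing up $q$ along $a_2$ gives a cubic map $g$. Both maps fix $Z$ pointwise. The critical points of $q$ are $A$ and $B$. Those of $g$ are $A,B,E$, with local degrees $3,2,2$.

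\begin{prop}\label{prop:cubic}
For every homeomorphism $h$ that fixes $Z$ pointwise, $h\circ g$ is isotopic to a simple blow-up of $q$. Consequently, for every marked map $f$, the map $h\circ g\circ f$ is isotopic to an iterated blow-up of $f$.
\end{prop}

\begin{proof}
The first statement holds for the identity, and the pushes of the points $v\in Z\setminus\{A,B,E\}$ generate $\PMod(S^2,Z)$. So it suffices to show that if $h\circ g$ is isotopic to a simple blow-up $g'$ of $q$, then Lemma~\ref{lem:push} applies to $F_1=q$, $F_2=g'$, and $p=v$.

The map $g'$ fixes $Z$ pointwise and has the same critical points and local degrees as $g$. So every marked point other than $A$ has a preimage that is neither marked nor critical. This is condition \ref{P1}.

For \ref{P2} with $(i,j)=(1,2)$, choose $N$ with $\cl(N)\cap Z=N\cap Z=\{v,E\}$. Then $q^{-1}(N)$ has two components of degree one, and one of them misses $E$ and hence $Z\setminus\{v\}$. The component of $(g')^{-1}(N)$ that contains $E$ has degree $2>3/2$.

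For $(i,j)=(2,1)$, choose $N$ in the same way with $B$ in place of $E$. Then $(g')^{-1}(N)$ has a component of degree one that misses $B$, and $q^{-1}(N)$ is connected.

The second statement follows from the first and \ref{B6}.
\end{proof}

\section{Eliminating obstructions}\label{sec:proofs}

\subsection{Arbitrary maps}
Theorem~\ref{thm:main} is the case $Z=P_f$ of the following statement. Indeed, $6d+\kappa(f)\le 8d-2$ in that case, and a postcritically-finite rational map is hyperbolic if each cycle in its postcritical set contains a critical point.

\begin{theorem}\label{thm:marked}
Every marked map $f$ of degree $d\ge1$ has a realized iterated blow-up $\wh f$ with $\kappa(\wh f)=0$ and
\[
\deg(\wh f)\le
\begin{cases}
6d+\kappa(f)&\text{if $f$ is not constant on $Z$,}\\
8d+8&\text{if $f$ is constant on $Z$.}
\end{cases}
\]
\end{theorem}

We first produce a bundle without paying attention to its isotopy class.

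\begin{lemma}\label{lem:prepare}
Let $f$ be a marked map of degree $d$. Then there are an iterated blow-up $f_2$ of $f$ and a triangle $\Delta$ with vertices $A,B,C$ such that $f_2^{-1}(\Delta)$ is connected and $f_2$ has a bundle from $A$ to $B$. If $f$ is not constant on $Z$, then $\deg(f_2)\le2d$. If $f$ is constant on $Z$, then $\deg(f_2)\le(8d+8)/3$ and $\kappa(f_2)=0$.
\end{lemma}

\begin{proof}
We distinguish two cases. In both we use the following setup for a pair of distinct points $u,u'\in Z$. Let $b$ be an arc in $(S^2,Z)$ from $u$ to $u'$, and let $\beta$ be the boundary of a thin disk neighborhood of $b$. By Lemma~\ref{lem:merge} with $Z_0=Z$, there is an iterated blow-up $f_1$ of $f$ of degree $D\le2d-1$ under which $\beta$ has a single pullback.

\smallskip
\emph{Case 1: $f$ is not constant on $Z$.}
There are $A,B\in Z$ such that $f(A)\ne f(B)$ and the set $\{A,B,f(A),f(B)\}$ has at most three elements. Indeed, if $Z$ contains a cycle of length at least two, take $A$ in this cycle and $B=f(A)$. Otherwise, take a fixed point $A$ and a point $B$ with $f(B)\ne A$.

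Put $u=f(A)$ and $w=f(B)$. Choose $u'\in Z\setminus\{u,w\}$ so that $A,B\in\{u,u',w\}$, and form $b$, $\beta$, $f_1$ as above. Let $\ell_0$ be an arc from $u$ to $w$ that crosses $\beta$ once and meets $b$ only in $u$.

Under $f_1$, some lift of $\ell_0$ starts at $A$ and some lift ends at $B$. Lemma~\ref{lem:shift} gives an arc $\ell$ that has a lift from $A$ to $B$. Let $f_2$ be the simple blow-up along this lift. Then $\deg(f_2)\le 2d$. By \ref{B2}, the map $f_2$ has two isotopic lifts of $\ell$ from $A$ to $B$.

\smallskip
\emph{Case 2: $f(Z)=\{u\}$.}
Pick any $u'\in Z\setminus\{u\}$, and form $b$, $\beta$, $f_1$. Let $\mu$ be an arc from $u$ to a point of $\beta$ that meets $b$ and $\beta$ only at its ends. Number the lifts of $\mu$ under $f_1$ by $\Z/D$, in the order of their ends on the pullback of $\beta$. For each $x\in Z$ choose a lift that starts at $x$, and let $s(x)$ be its number.

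The numbers $s(x)$ are distinct and cut the cycle $\Z/D$ into at least four gaps. At least three of these gaps have $s(u)$ or $s(u')$ as an end. So one of the three has length $k\le D/3$. Denote its ends by $s(A)$ and $s(B)$. Since one of $A,B$ lies in $\{u,u'\}$, there is $w\in Z\setminus\{u,u'\}$ with $A,B\in\{u,u',w\}$. Extend $\mu$ to an arc $\ell_0$ in $(S^2,Z)$ from $u$ to $w$ that crosses $\beta$ once.

Blow up lift number $s(u)$ of $\ell_0$ with multiplicity $k$. This makes $u$ critical. By \ref{B2} and \ref{B4}, the curve $\beta$ still has a single pullback, and $k+1$ consecutive lifts of $\ell_0$ now end at a common point $c$ over $w$. The lift that we blew up was not in the interior of the chosen gap. So there are still two lifts that start at $A$ and $B$ and whose numbers differ by $k$.

By Lemma~\ref{lem:shift}, there is an arc $\ell$ with a lift $e_A$ from $A$ to $c$ and a lift $e_B$ from $B$ to $c$. The point $c$ is not marked, because it is mapped to $w\ne u$. So $e_A\cup e_B$ is an arc in $(S^2,Z)$.

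Let $f_2$ be obtained by blowing up each of $e_A$ and $e_B$ with multiplicity two. By \ref{B2}, we get three isotopic arcs from $A$ to $B$, each made of two lifts of $\ell$, with no lift used twice. Moreover,
\[
\deg(f_2)=D+k+4\le\tfrac43(2d-1)+4=\tfrac13(8d+8).
\]
The only cycle in $Z$ is $\{u\}$, and $u$ is critical. So $\kappa(f_2)=0$.

\smallskip
In both cases the arcs $b$ and $\ell$ meet only in $u$. Let $\Delta$ be a triangle that has them as sides. Its vertices $u,u',w$ include $A$ and $B$, and we call the third vertex $C$. The arcs found above form a bundle of length one or two.

By \ref{B4}, the curve $\beta$ has a single pullback under $f_2$. So the disk around $b$ that it bounds has connected preimage. This disk contains no critical value outside $b$, and hence $f_2^{-1}(b)$ is connected. Every component of $f_2^{-1}(\Delta)$ meets $f_2^{-1}(b)$, so $f_2^{-1}(\Delta)$ is connected as well.
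\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marked}]
Take $f_2$ and $\Delta$ from Lemma~\ref{lem:prepare}, and let $a$, $a_1$, $U$ be as in Section~\ref{subsec:round}. Choose $E\in Z\setminus\Delta$ and an arc $a_2$ in $(S^2,Z)$ from $A$ to $E$ that meets $\cl(U)$ only in $A$. Let $g$ be the cubic map associated with $a_1$ and $a_2$ in Section~\ref{sec:twist}, and put
\[
F=g\circ f_2 .
\]
By \ref{B6}, the map $F$ arises from $f_2$ by blowing up all lifts of $a_1$ and $a_2$ once. We check that it is anchored, except for the isotopy class of its bundle.

The set $f_2^{-1}(\cl(U))$ is connected, because each of its components meets the connected set $f_2^{-1}(\Delta)$. It is the disjoint union of the graph $f_2^{-1}(a\cup a_1)$ and the open disks $U_c$, and each of these disks has connected boundary. So $f_2^{-1}(a\cup a_1)$ is connected. By \ref{B3}, the graph $F^{-1}(a)$ consists of $f_2^{-1}(a)$, an edge joining the endpoints of each lift of $a_1$, and an edge attached at one endpoint of each lift of $a_2$. Hence $F^{-1}(a)$ is connected.

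By \ref{B3}, the bundle of $f_2$ is a bundle for $F$. Each node is mapped by $f_2$ to a vertex of $\Delta$. The nodes over $A$ and $B$ lie on $F^{-1}(a)$. The nodes over $C$ are centers of round faces by Lemma~\ref{lem:round}, as the blow-ups along the lifts of $a_2$ take place outside these faces.

Now choose a homeomorphism $h$ that fixes $Z$ pointwise and maps $a$ onto one of the arcs of the bundle. Pulling back the graph, its faces, and the bundle by $h$, we see that $F\circ h$ is anchored. By Proposition~\ref{prop:anchored}, it has a realized iterated blow-up with $\kappa=0$ and degree at most
\[
3\deg(f_2)+\kappa(f_2).
\]
By Lemma~\ref{lem:prepare}, this is at most the bound in the statement.

Finally, $F\circ h$ is conjugate to $h\circ F=h\circ g\circ f_2$. By Proposition~\ref{prop:cubic}, the latter map is isotopic to an iterated blow-up of $f_2$, and hence of $f$. The theorem now follows from \ref{B5}.
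\end{proof}

\subsection{Maps with a movable point}
Under the hypotheses of Theorem~\ref{thm:free} we can apply Lemma~\ref{lem:push} directly to blow-ups of $f$. This avoids the composition with $g$.

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $Z=P_f$. Choose a triangle $\Delta$ with vertices $A,B,C$. Let $a$ be its side from $A$ to $B$, and $\ell$ its side from $A$ to $C$. Let $\beta$ be the boundary of a thin disk neighborhood of $a$, and let $N$ be the side of $\beta$ that does not contain $a$.

\smallskip
\emph{Step 1: preparing for Lemma~\ref{lem:push}.}
Since $\#Z\ge5$, we can apply Lemma~\ref{lem:merge} with $Z_0=Z\setminus\{C\}$. We get an iterated blow-up $f_1$ of degree $D\le2d-1$ for which $f_1^{-1}(\beta)$ is connected and $C$ is not a critical value. Then $f_1^{-1}(a)$ and $f_1^{-1}(N)$ are connected.

Pick $E\in Z\setminus\Delta$. Choose arcs from $A$ to $E$ and from $B$ to $E$ that cross $\beta$ once and meet $a$ and each other only in endpoints. For $j=1,2$, define $F_j$ by blowing up $f_1$ once along one lift of each of these two arcs, and with multiplicity $j$ along one lift of $a$. Then $\deg(F_j)=D+2+j$, and we may take $F_2$ to be a simple blow-up of $F_1$. By \ref{B3}, the graph $F_2^{-1}(a)$ is connected.

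We verify the hypotheses of Lemma~\ref{lem:push} for $v=C$ and $p=A$. The point $C$ is not a critical value of $F_2$, and $A$ is its only marked preimage. No marked point is an endpoint of all three arcs whose lifts we blew up, so \ref{B1} gives condition \ref{P1}. By \ref{B4}, the set $F_j^{-1}(N)$ has a component of degree $D+2>\frac12\deg(F_j)$. Each flap over $a$ contains a component of degree one without marked points. This gives condition \ref{P2}.

\smallskip
\emph{Step 2: moving $A$.}
Since $F_2(B)=A$, some lift $e$ of $\ell$ under $F_2$ starts at $B$. It ends at a point $A^*$ with $F_2(A^*)=C$. Both $a$ and $e$ start at $B$ and are otherwise disjoint from $Z\setminus\{A\}$. We can shrink $a$ along itself towards $B$ and then let it grow along $e$. This gives an isotopy relative to $Z\setminus\{A\}$ from the identity to a homeomorphism $\chi$ with $\chi(a)=e$ and $\chi(A)=A^*$.

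Let $\eta$ be the path traced by $A$ during this isotopy, perturbed to avoid the finite set $F_2^{-1}(Z\setminus\{C\})$. Then $\omega=F_2\circ\eta$ is a loop at $C$. The isotopy that drags $C$ along $\omega$ lifts under $F_2$ to an isotopy relative to $Z\setminus\{A\}$ that drags $A$ along $\eta$. Its final map is therefore isotopic to $\chi$ relative to $Z$. It follows that
\[
\Phi=F_2\circ\chi\simeq\Push(\omega)\circ F_2 .
\]
By Lemma~\ref{lem:push}, the marked map $\Phi$ is isotopic to an iterated blow-up of $f$. It has degree $D+4$, the graph $\Phi^{-1}(a)$ is connected, and $a$ itself is a lift of $\ell$ under $\Phi$. Moreover, $\deg(\Phi,A)=1$.

\smallskip
\emph{Step 3: anchoring.}
Blow up $\Phi$ once along the lift $a$ of $\ell$. By \ref{B2}, this creates a bundle of length one whose arcs are isotopic to $a$. The node $B$ is mapped to $A$, so it lies on the preimage of $a$. The node $A$ is mapped to $C$ with local degree two. By Lemma~\ref{lem:round}, two further blow-ups make it the center of a round face. By \ref{B3}, the preimage of $a$ stays connected during these three steps.

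The resulting map is anchored and has degree $D+7\le2d+6$. Proposition~\ref{prop:anchored} and \ref{B5} complete the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A rational map of degree $D\ge2$ has $D+1$ fixed points counted with multiplicity, and at least one of them is repelling or parabolic \cite[Section~12]{Mi}. So it has at most $D$ critical fixed points. By \ref{B1}, a critical fixed point of a Thurston map remains one under all blow-ups. Hence it suffices to construct maps with many critical fixed points.

Blow up the identity once along each of $d-1$ pairwise disjoint arcs. The result is a Thurston map $f_0$ of degree $d$ whose critical points are the $2d-2$ endpoints of these arcs. All of them are fixed, and this proves the first statement.

For the second statement, let $B$ be one of these endpoints, and let $A$ and $C$ be two further fixed points of $f_0$ away from the flaps. Let $h$ be a homeomorphism with $h(B)=A$, $h(A)=C$, and $h(C)=B$ that fixes the other endpoints. Then $f=h\circ f_0$ has $2d-3$ critical fixed points. Its remaining critical point $B$ lies in the cycle $B\mapsto A\mapsto C\mapsto B$, and $\#P_f=2d\ge6$. So $f$ is as in Corollary~\ref{cor:periodic}.
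\end{proof}

\begin{rem}\label{rem:quadratic}
The restricted blow-ups of \cite{BHI} do not give a linear bound. Consider the pillow $\R^2/\!\sim$, where $z\sim\pm z+2\Z^2$, and the map induced by $(x,y)\mapsto(x,ny)$ with $n\ge3$. Its postcritical set consists of the four corners. The horizontal curve $\alpha$ has $n$ pullbacks, all isotopic to $\alpha$ and of degree one. Blowing up the bottom edge once does not affect these pullbacks. It gives a map $f$ of degree $d=n+1$ with a hyperbolic orbifold \cite[Remark~4.4]{BHI}.

Under any $\alpha$-restricted blow-up of $f$, the curve $\alpha$ still has $n$ pullbacks isotopic to itself \cite[Lemma~6.6]{BHI}, say of degrees $d_1,\dots,d_n$. If the new map is realized, then $\sum 1/d_j<1$. By the Cauchy--Schwarz inequality, $\sum d_j>n^2$. So the degree of the new map exceeds $(d-1)^2$.
\end{rem}

\section{Further discussion}\label{sec:further}

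\subsection{The optimal constant}
Theorems~\ref{thm:free} and~\ref{thm:lower} suggest that degree $2d+O(1)$ suffices for every Thurston map of degree $d$. We have not been able to prove this. Our argument loses mainly in two places. Proposition~\ref{prop:cubic} triples the degree, because Lemma~\ref{lem:push} cannot push a critical value of $f$. Proposition~\ref{prop:anchored} spends one blow-up on each cycle without a critical point.

For marked maps a term of the second kind is unavoidable. If $f$ fixes $\kappa$ marked points, then every realized iterated blow-up has degree at least $\kappa-1$. So the coefficient of $\kappa(f)$ in Theorem~\ref{thm:marked} cannot be lowered.

\subsection{Few postcritical points}
The examples in Theorem~\ref{thm:lower} have about $2d$ postcritical points. We do not know whether the number of blow-ups can be bounded in terms of $\#P_f$ alone. In particular, we do not know whether a single simple blow-up always suffices when $\#P_f=4$.

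\begin{thebibliography}{CGNPP}

\bibitem[BN]{BN} L.~Bartholdi and V.~Nekrashevych, \emph{Thurston equivalence of topological polynomials}, Acta Math. \textbf{197} (2006), 1--51.

\bibitem[BHI]{BHI} M.~Bonk, M.~Hlushchanka, and A.~Iseli, \emph{Eliminating Thurston obstructions and controlling dynamics on curves}, arXiv:2105.06938. Numbering refers to the version of May 2021.

\bibitem[BCT]{BCT} X.~Buff, G.~Cui, and Tan Lei, \emph{Teichm\"uller spaces and holomorphic dynamics}, in: Handbook of Teichm\"uller theory, Vol.~IV, Eur. Math. Soc., Z\"urich, 2014.

\bibitem[CGNPP]{CGNPP} K.~Cordwell, S.~Gilbertson, N.~Nuechterlein, K.~M.~Pilgrim, and S.~Pinella, \emph{On the classification of critically fixed rational maps}, Conform. Geom. Dyn. \textbf{19} (2015), 51--94.

\bibitem[DH]{DH} A.~Douady and J.~H.~Hubbard, \emph{A proof of Thurston's topological characterization of rational functions}, Acta Math. \textbf{171} (1993), 263--297.

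\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

\bibitem[HP]{HP} M.~Hlushchanka and N.~Prochorov, \emph{Critically fixed Thurston maps: classification, recognition, and twisting}, arXiv:2212.14759.

\bibitem[Hu]{Hu} J.~H.~Hubbard, \emph{Teichm\"uller theory and applications to geometry, topology, and dynamics}, Vol.~2, Matrix Editions, 2016.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Dynamics in one complex variable}, 3rd ed., Princeton Univ. Press, 2006.

\bibitem[Pa]{Pa} I.~Park, \emph{Levy and Thurston obstructions of finite subdivision rules}, arXiv:2012.00243.

\bibitem[PT]{PT} K.~M.~Pilgrim and Tan Lei, \emph{Combining rational maps and controlling obstructions}, Ergodic Theory Dynam. Systems \textbf{18} (1998), 221--245. Preprint version: arXiv:math/9512221.

\end{thebibliography}

\end{document}
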